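\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MOD}{mod}

\begin{document}

\title[Greedy bands and $\tau$-tilting finiteness]{A short proof that $\tau$-tilting finite gentle algebras are representation-finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Plamondon's theorem that, over any field, $\tau$-tilting finiteness and
representation-finiteness coincide for gentle algebras. Walking along the arrows of a band, and taking
a direct letter whenever possible, one falls into a cycle. This cycle is a band that gives infinitely
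many bricks.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main result}

Let $\Lambda$ be a finite-dimensional algebra over a field $k$, with Auslander--Reiten translation
$\tau$. The building blocks of the $\tau$-tilting theory of \cite{AIR} are the indecomposable modules
$M$ with $\Hom_\Lambda(M,\tau M)=0$. When there are finitely many of them up to isomorphism, $\Lambda$
is said to be \emph{$\tau$-tilting finite} \cite{DIJ}. Representation-finite algebras have this
property, but so do all local algebras, so the property does not in general determine the
representation type.

It does for the gentle algebras of \cite{AS}. A finite-dimensional algebra $kQ/I$ is \emph{gentle} if
$I$ is generated by paths of length two and if, at each vertex of the finite quiver $Q$, the incoming
arrows can be named $\alpha_1,\alpha_2$ and the outgoing arrows $\beta_1,\beta_2$ so that
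\begin{equation}\label{eq:gentle}
 \alpha_p\beta_q\in I \iff p=q .
\end{equation}
Any of the four arrows may be absent, and a loop counts as both incoming and outgoing.

The subject of this note is the following theorem of Plamondon \cite{Plamondon}, found independently by
Mousavand \cite{Mousavand}. The Schurian case is attributed in \cite{Plamondon} to Demonet, Iyama and
Palu.

\begin{theorem}\label{thm:main}
For a gentle algebra over an arbitrary field, $\tau$-tilting finiteness is equivalent to
representation-finiteness.
\end{theorem}

The proofs in \cite{Plamondon} and \cite{Mousavand} go through a classification. They reduce a
representation-infinite gentle algebra to one of type $\widetilde{A}_m$ or to a ``barbell'' (two cycles
joined by a possibly trivial string), and then show that these algebras have infinitely many bricks.
The extensions to skew-gentle algebras in \cite{CJSW,GL} build on \cite{Plamondon}. Over an
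algebraically closed field, a special biserial algebra is $\tau$-tilting infinite exactly when some band
module is a brick \cite{STV}, but to deduce Theorem~\ref{thm:main} from this one still has to find such
a band.

We keep Plamondon's starting point, which is to produce bricks from a band and apply a criterion of
Demonet, Iyama and Jasso (Section~\ref{sec:tools}). The difference is that the band is chosen by a
greedy rule: \emph{take a direct letter whenever possible}. Two conditions on a band ensure that it gives
infinitely many bricks (Section~\ref{sec:greedy}), and any cycle of the rule satisfies them
(Section~\ref{sec:proof}). The proof needs no reduction of the algebra, no analysis of minimal bands and
no representation theory of $\widetilde{A}_m$, and it does not quote the description of morphisms
between string or band modules. Its only external inputs are Theorems~\ref{thm:DIJ} and~\ref{thm:BR},
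which \cite{Plamondon} also uses.

The ingredients have classical origins. The greedy rule amounts to repeatedly adding hooks in the sense
of Butler and Ringel \cite{BR}, and the ``sides'' of Section~\ref{sec:proof} are a form of their sign
functions. Following a non-zero component of a morphism along a word, as in
Proposition~\ref{prop:full}, is the idea behind the graph maps of Crawley-Boevey \cite{CB} and Krause
\cite{Krause}. To our knowledge, the use of the greedy rule to prove Theorem~\ref{thm:main} is new.

\section*{Conventions and terminology}

The field $k$ is arbitrary, modules are finite-dimensional right modules, and paths are read from left
to right. From now on $\Lambda=kQ/I$ is gentle.

A \emph{letter} is an arrow $\alpha$ (a \emph{direct} letter) or a formal inverse $\alpha^{-1}$ (an
\emph{inverse} letter). A letter $\ell$ has a source $s(\ell)$ and a target $t(\ell)=s(\ell^{-1})$. A
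word $\ell_1\cdots\ell_n$ is a \emph{string} if, for all $i<n$, we have $t(\ell_i)=s(\ell_{i+1})$ and
$\ell_{i+1}\neq\ell_i^{-1}$, and neither $\ell_i\ell_{i+1}$ nor $\ell_{i+1}^{-1}\ell_i^{-1}$ is a path
in $I$. A \emph{band} is a non-empty word $b=\ell_1\cdots\ell_n$, not a proper power, such that $b^2$ is
a string. The indices of a band are read modulo $n$.

\section{Bricks and band modules}\label{sec:tools}

A module is a \emph{brick} if it is non-zero and all its non-zero endomorphisms are invertible.

\begin{theorem}[{\cite[Theorem 1.4]{DIJ}}]\label{thm:DIJ}
The $\tau$-tilting finite algebras are exactly the finite-dimensional algebras with finitely many bricks
up to isomorphism.
\end{theorem}

The second input comes from the classification of modules over string algebras.

\begin{theorem}[{\cite[Section 3]{BR}}]\label{thm:BR}
A representation-infinite gentle algebra has a band.
\end{theorem}

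We recall the functor $M_b\colon\MOD k[T,T^{-1}]\to\MOD\Lambda$ attached in \cite{BR} to a band
$b=\ell_1\cdots\ell_n$. Given a $k[T,T^{-1}]$-module $V$, place a copy $V_i$ of $V$ at the vertex
$s(\ell_i)$. Let $\varphi_i\colon V_i\to V_{i+1}$ be the identity for $1\leq i<n$, and multiplication by
$T$ for $i=n$. Then $M_b(V)=V_1\oplus\dots\oplus V_n$, and an arrow $\alpha$ acts on $x\in V_i$ by
\[
 x\alpha=
 \begin{cases}
  \varphi_i(x)\in V_{i+1} & \text{if } \ell_i=\alpha,\\
  \varphi_{i-1}^{-1}(x)\in V_{i-1} & \text{if } \ell_{i-1}=\alpha^{-1},\\
  0 & \text{otherwise.}
 \end{cases}
\]
A morphism $g$ is sent to $g\oplus\dots\oplus g$, so $M_b$ is faithful.

Write $i\xrightarrow{\alpha}i+1$ in the first case and $i\xrightarrow{\alpha}i-1$ in the second. Thus
$i\xrightarrow{\alpha}i'$ implies that $\alpha$ maps $V_i$ bijectively onto $V_{i'}$. Consecutive
letters of $b$ are never mutually inverse, so for fixed $\alpha$ each of $i$ and $i'$ determines the
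other.

Now let $f\colon M_b(V)\to M_b(W)$ be a morphism, with components $f_{i,j}\colon V_i\to W_j$. We have
$f_{i,j}=0$ unless $s(\ell_i)=s(\ell_j)$. If $j\xrightarrow{\alpha}j'$ and $x\in V_i$, the
$W_{j'}$-component of the equality $f(x)\alpha=f(x\alpha)$ reads
\begin{equation}\label{eq:morphism}
 f_{i,j}(x)\,\alpha=
 \begin{cases}
  f_{i',j'}(x\alpha) & \text{if } i\xrightarrow{\alpha}i',\\
  0 & \text{if there is no such } i'.
 \end{cases}
\end{equation}

\section{A class of bands}\label{sec:greedy}

Call a band $b=\ell_1\cdots\ell_n$ \emph{greedy} if
\begin{enumerate}
 \item[(G1)] the letters $\ell_1,\dots,\ell_n$ are pairwise distinct, and
 \item[(G2)] whenever $\ell_j$ is an inverse letter and $s(\ell_i)=s(\ell_j)$ with $i\neq j$, we have
 $\ell_{i-1}=\ell_j^{-1}$.
\end{enumerate}
In (G1), an arrow and its inverse count as different letters.

\begin{example}\label{ex:barbell}
Take an arrow $\beta\colon1\to2$, a loop $\alpha$ at $1$ and a loop $\gamma$ at $2$, with relations
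$\alpha^2$ and $\gamma^2$. The band $\alpha\beta\gamma\beta^{-1}$, which is the one used for this algebra
in \cite{Plamondon}, is greedy. The band $c=\alpha\beta\gamma^{-1}\beta^{-1}$ is also of minimal length,
but it violates (G2) for $(i,j)=(4,3)$. No module $M_c(V)$ is a brick, because the submodule
$V_2\oplus V_3$ is isomorphic to the corresponding quotient.
\end{example}

\begin{proposition}\label{prop:full}
If $b$ is a greedy band, then $M_b$ is fully faithful.
\end{proposition}

\begin{proof}
Let $f\colon M_b(V)\to M_b(W)$ be a morphism. We claim that, for $i\neq j$,
\begin{equation}\label{eq:step}
 f_{i,j}\neq0\quad\Longrightarrow\quad \ell_{i-1}=\ell_j^{-1}\ \text{ and }\ f_{i-1,j+1}\neq0 .
\end{equation}

Suppose first that $\ell_j=\alpha$ is direct, so that $j\xrightarrow{\alpha}j+1$. The left side of
\eqref{eq:morphism} is non-zero for some $x$, so there is $i'$ with $i\xrightarrow{\alpha}i'$ and
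$f_{i',j+1}\neq0$. By (G1) we have $\ell_i\neq\alpha$. Hence $\ell_{i-1}=\alpha^{-1}$ and $i'=i-1$.

Suppose next that $\ell_j=\alpha^{-1}$ is inverse. Since $f_{i,j}\neq0$, we have $s(\ell_i)=s(\ell_j)$,
and (G2) gives $\ell_{i-1}=\alpha$. Thus $i-1\xrightarrow{\alpha}i$ and $j+1\xrightarrow{\alpha}j$. By
\eqref{eq:morphism}, $f_{i-1,j+1}(x)\alpha=f_{i,j}(x\alpha)$ for all $x\in V_{i-1}$. As $x\alpha$ runs
through $V_i$, we get $f_{i-1,j+1}\neq0$. This proves \eqref{eq:step}.

If $f$ has a non-zero off-diagonal component, choose one, $f_{j+d,j}$, with $d\in\{1,\dots,n-1\}$ as
small as possible. By \eqref{eq:step}, $\ell_{j+d-1}=\ell_j^{-1}$. Neither $\ell_j$ nor $\ell_{j+1}$
equals $\ell_j^{-1}$, so $d\geq3$. But \eqref{eq:step} also gives $f_{j+d-1,j+1}\neq0$, and these
indices differ by $d-2\geq1$. This contradicts the choice of $d$.

So $f$ is diagonal. Applied to the arrow underlying $\ell_i$, equation \eqref{eq:morphism} gives
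$\varphi_i\circ f_{i,i}=f_{i+1,i+1}\circ\varphi_i$. For $1\leq i<n$ this says that all the $f_{i,i}$ are
the same linear map $g\colon V\to W$, and for $i=n$ that $g$ commutes with $T$. Therefore $f=M_b(g)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to find a greedy band. In the notation of \eqref{eq:gentle}, divide the letters starting at a
vertex into two \emph{sides}, $\{\alpha_1^{-1},\beta_1\}$ and $\{\alpha_2^{-1},\beta_2\}$. If $\ell$ and
$m$ start at this vertex, then by \eqref{eq:gentle} the word $\ell^{-1}m$ is a string exactly when
$\ell$ and $m$ lie on different sides.

\begin{lemma}\label{lem:exists}
A gentle algebra that has a band has a greedy band.
\end{lemma}

\begin{proof}
Let $c$ be a band, and let $L$ be the set of letters occurring in $c$ or $c^{-1}$. Since $c^2$ and
$c^{-2}$ are strings, for each $\ell\in L$ there is $\ell^+\in L$ such that $\ell\ell^+$ is a string.
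\emph{Choose $\ell^+$ to be direct whenever possible.} As $L$ is finite, the map $\ell\mapsto\ell^+$ has
a cycle: there are distinct letters $\ell_1,\dots,\ell_n$ with $\ell_i^+=\ell_{i+1}$ for all $i$ modulo
$n$. Then $b=\ell_1\cdots\ell_n$ is a band satisfying (G1).

To check (G2), let $\ell_j$ be inverse and $s(\ell_i)=s(\ell_j)$ with $i\neq j$. The letters
$\ell_{i-1}^{-1}$ and $\ell_i$ belong to $L$ and lie on different sides of this vertex. So one of them,
say $m$, lies on the same side as $\ell_j$, and $\ell_{j-1}m$ is a string. If $m$ were direct, we would
not have chosen the inverse letter $\ell_j$ as $\ell_{j-1}^+$. Hence $m$ is inverse, and $m=\ell_j$
because a side contains at most one inverse letter. Since $\ell_i\neq\ell_j$, we conclude that
$\ell_{i-1}^{-1}=\ell_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A representation-finite algebra is $\tau$-tilting finite by definition. Suppose that $\Lambda$ is
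representation-infinite. By Theorem~\ref{thm:BR} and Lemma~\ref{lem:exists}, it has a greedy band $b$.
Over any field there are infinitely many monic irreducible polynomials $p\neq T$, and the quotients
$k[T]/(p)$ are pairwise non-isomorphic simple $k[T,T^{-1}]$-modules. By Proposition~\ref{prop:full},
their images under $M_b$ are pairwise non-isomorphic bricks. By Theorem~\ref{thm:DIJ}, $\Lambda$ is not
$\tau$-tilting finite.
\end{proof}

\begin{remark}
In the proof of Lemma~\ref{lem:exists}, each side contains at most one letter of the form $\ell^+$. If
$Q$ has $r$ vertices, the bricks $M_b(k[T]/(T-\lambda))$, for $\lambda\in k^\times$, therefore have
dimension at most $2r$. This recovers the gentle case of a bound proved by Mousavand and Paquette
\cite{MP} for biserial algebras over algebraically closed fields.
\end{remark}

\end{document}
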